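# Isogeny graphs of principally polarized abelian surfaces over number fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A$ be a principally polarized abelian surface over a number field $K$ with $\operatorname{End}_KA=\mathbb Z$. We classify its $p$-primary isogeny graph at every prime $p$ for which the projective mod $p$ Galois image is not a $p$-group. For odd $p$ the graphs form three explicit families, for $p=2$ they form two, and every graph on these lists occurs. In particular, we determine all the graphs that occur at odd primes over number fields with a real embedding, and we find their maximal size. At the excluded odd primes, we show that the graph can encode the number of points of an arbitrary elliptic curve over $\mathbb F_p$, so that no list uniform in $p$ exists there.

## 1. Introduction

Let $A$ be a principally polarized abelian surface over a number field $K$. We assume throughout that $\operatorname{End}_KA=\mathbb Z$. The *isogeny graph* $\mathcal G(A/K)$ has one vertex for each $K$-isomorphism class of principally polarized surfaces that are $K$-isogenous to $A$. An edge of weight $p$ records a *1-step $p$-isogeny*, with kernel $(\mathbb Z/p)^2$. An edge of weight $p^2$ records a *2-step $p$-isogeny*, with kernel $\mathbb Z/p^2\times(\mathbb Z/p)^2$. These two kinds of isogenies suffice to span the isogeny class [4, §2], and the graph is finite by Faltings [8].

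In dimension one, the possible graphs are known. Over $\mathbb Q$, the list rests on the theorems of Mazur [13] and Kenku [11], and is given by Chiloyan and Lozano-Robledo [6]. Barrios, González-Jiménez and Novak [3] classified the graphs of elliptic curves with endomorphism ring $\mathbb Z$ over all fields of characteristic zero. Their finite $p$-primary graphs are *tubes*, that is, neighborhoods of paths in the Bruhat–Tits tree $\mathcal T_p$. The same shapes appear in the work of Tu [15] and Arenas-Carmona [2] on orders, and of Bellaïche and Chenevier [5] on subgroups of $\mathrm{GL}_2$.

For surfaces over number fields, our knowledge has been largely experimental. Van Bommel, Chidambaram, Costa and Kieffer [4] point out how little is known about the shapes of isogeny classes in higher dimension. They computed $1{,}440{,}894$ classes over $\mathbb Q$ and found $71$ different graphs. Deciding which graphs occur over a fixed field is a problem about rational points on Siegel modular threefolds. We consider the question that precedes it:

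> *Which graphs are isogeny graphs of principally polarized abelian surfaces over number fields?*

As in dimension one, $\mathcal G(A/K)$ is the Cartesian product of its *$p$-primary graphs* $\mathcal G_p(A/K)$, which are formed by the surfaces linked to $A$ by an isogeny of $p$-power degree (Proposition 3.1). Our first result answers the question at all odd primes for fields with a real embedding. A *cone graph* is a non-empty graph with vertex set
$$\{(x,n)\in F\times\mathbb Z:\ d(x,S)\le n\le h-d(x,S')\},$$
where $F$ is a tube and $S,S'$ are paths in $\mathcal T_p$. Its edges are described in Definition 4.1.

**Theorem 1.** *If $K$ has a real embedding and $p$ is odd, then $\mathcal G_p(A/K)$ is a cone graph or a tube in $\mathcal T_p$. Conversely, each of these graphs occurs over some number field with a real embedding.*

For a general field, call $p$ *unipotent* for $A/K$ if the image of $G_K$ in $\mathrm{PGSp}(A[p])$ is a $p$-group. If $p$ is odd and unipotent, the mod $p$ cyclotomic character takes square values, so $K$ contains the quadratic subfield of $\mathbb Q(\zeta_p)$. In particular, an odd unipotent prime ramifies in $K$.

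Two further families now appear. The vertices of a *walk graph* are the pairs of endpoints of walks of a fixed length that start in one tube, visit a second, and end in a third. A *double tube* is a neighborhood, in the tree of $\mathbb Q_{p^2}$, of a tube of $\mathcal T_p$. We call certain walk graphs admissible, a condition that is vacuous unless $p=3$.

**Theorem 2.** *If $p$ is odd and not unipotent for $A/K$, then $\mathcal G_p(A/K)$ is a cone graph, an admissible walk graph, or a double tube. Conversely, each of these graphs occurs for some $A/K$ for which $p$ is not unipotent.*

At $p=2$ the list is shorter. We call a path *long* if it has at least three vertices.

**Theorem 3.** *If $2$ is not unipotent for $A/K$, then $\mathcal G_2(A/K)$ is one of the following:*

1. *a tube in $\mathcal T_2$ other than a long path, with all edges of weight $2$;*
2. *one of the two bipartition classes of a tube in $\mathcal T_2$ that is not a path, with an edge of weight $4$ between any two vertices at distance $2$.*

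*Conversely, each of these graphs occurs for some $A/K$ for which $2$ is not unipotent.*

Thus the graph is either a tree of Richelot isogenies or a tree of triangles of 2-step isogenies. That 2-step $2$-isogenies come in triangles was observed in [4]. The mod $2$ image of the Jacobian of $y^2=f(x)$ is the Galois group of $f$, so we obtain a description of the whole graph.

**Corollary 4.** *Suppose that $K$ has a real embedding, that $A$ is the Jacobian of $y^2=f(x)$, and that the Galois group of $f$ is not a $2$-group. Then $\mathcal G(A/K)$ is the Cartesian product of a graph from Theorem 3 and, for each odd $p$, a cone graph or a tube.*

The next result has no hypothesis on the Galois image. The minimal isogeny between two vertices has degree $n^2$ for some integer $n$. We call the least common multiple $\mathfrak n=\prod_pp^{k_p}$ of these integers the *multiplier* of the isogeny class. Put $s_i=(p^i-1)/(p-1)$ and
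$$M_p(2m)=p^m+4\sum_{i=1}^ms_i,\qquad M_p(2m+1)=2s_{m+1}+4\sum_{i=1}^ms_i .$$

**Theorem 5.** *Suppose that $K$ has a real embedding. For odd $p$, the graph $\mathcal G_p(A/K)$ has at most $M_p(k_p)$ vertices, and this bound is attained for every value of $k_p$ over some such field. The graph $\mathcal G_2(A/K)$ has at most $8M_2(k_2)$ vertices. In particular, the isogeny class has $O_\varepsilon(\mathfrak n^{1/2+\varepsilon})$ members.*

For elliptic curves, the number of $p$-primary graphs of a given diameter is bounded independently of $p$ [3]. Our last result shows that this fails for surfaces once unipotent primes are allowed.

**Theorem 6.** *Let $p$ be odd and let $E$ be an elliptic curve over $\mathbb F_p$. There exists $A/K$ with $k_p\le4$ such that $\mathcal G_p(A/K)$ has exactly*
$$p^3+p^2+p+2+p\cdot\#E(\mathbb F_p)$$
*vertices. Hence there are at least $2\lfloor2\sqrt p\rfloor+1$ non-isomorphic $p$-primary graphs with $k_p\le4$.*

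We do not classify the graphs at unipotent primes. Over a field with a real embedding, the only case this leaves open is $p=2$ with mod $2$ image a $2$-group.

The idea of the classification is as follows. A non-scalar Galois element of order prime to $p$ confines the stable lattices to a tree, a product of two trees, or the product of a tree and a line. The group algebra splits into blocks with respect to this element, and each block imposes an inequality between distances in a tree.

**Outline of paper.** Section 2 collects facts about lattices and tubes. Section 3 translates the problem into one about stable lattices and divides it into four cases. Section 4 defines the three families and proves Theorem 2, and Section 5 proves Theorem 3. Theorems 1 and 5 are proved in Section 6, and Theorem 6 in Section 7.

## 2. Preliminaries

### 2.1. Symplectic lattices

Let $V$ be a four-dimensional $\mathbb Q_p$-vector space with a non-degenerate alternating form $\langle\,,\rangle$. We write $X^*$ for the adjoint of $X\in\operatorname{End}V$. A *similitude* is an element $g$ with $g^*g=\mu(g)\in\mathbb Z_p^\times$. If $X^*=-X$ and $X^2\in\mathbb Z_p$, then at least one of $X$ and $1+X$ is a similitude. We denote such a choice by $\widetilde X$. It preserves the same lattices as $X$.

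A lattice $L$ is *principal* if $L^\vee=p^{-e}L$ for some integer $e=e(L)$. In that case $\operatorname{End}L$ is stable under $*$. Let $\mathcal X$ be the set of homothety classes of principal lattices. Any two classes have representatives $L'\subseteq L$ with $L'\not\subseteq pL$. By the symplectic elementary divisor theorem,
$$L/L'\cong\mathbb Z/p^{u+v}\times\mathbb Z/p^u\times\mathbb Z/p^v,\qquad u+v=e(L')-e(L).$$
We call the unordered pair $\{u,v\}$ the *relative position* of the two classes. We join them by an edge of weight $p$ if it is $\{1,0\}$, and of weight $p^2$ if it is $\{1,1\}$. For $H\subseteq\operatorname{End}V$, let $\mathcal X^H$ be the induced subgraph on the classes of $H$-stable lattices. Rescaling the form does not change these graphs.

### 2.2. Tubes in Bruhat–Tits trees

Let $\mathcal O$ be $\mathbb Z_p$ or its unramified quadratic extension $\mathbb Z_{p^2}$. Let $W$ be a plane over the fraction field of $\mathcal O$, with a non-zero alternating form $[\,,]$. The adjoint of $b\in\operatorname{End}W$ is $\bar b=\operatorname{tr}b-b$. The homothety classes of $\mathcal O$-lattices in $W$ form the tree $\mathcal T_p$ or $\mathcal T_{p^2}$, with distance $d$. If $M,M'$ have classes $x,y$ and $\wedge^2M'=p^m\wedge^2M$, then $d(x,y)\equiv m\pmod 2$ and
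$$M'\subseteq M\iff d(x,y)\le m.\tag{2.1}$$

Paths are finite and non-empty. We write $N_r(Y)$ for the set of vertices within distance $r$ of $Y$. A *tube* is a set $N_r(S)$ with $S$ a path and $r\ge0$. It is itself a path exactly when $r=0$. For $R\subseteq\operatorname{End}W$, let $\operatorname{Fix}R$ be the set of classes of $R$-stable lattices.

**Proposition 2.1** ([2, §§2 and 5]). *Let $R$ be an $\mathcal O$-order in $\operatorname{End}W$, of any rank. Then $\operatorname{Fix}R$ is a non-empty subtree, and $\operatorname{Fix}(p^rR)=N_r(\operatorname{Fix}R)$ for $r\geq0$. If $\operatorname{Fix}R$ is finite, then it is a tube.*

Suppose that subtrees $Y_i$ have a common vertex. The projections of a vertex $y$ onto the $Y_i$ then lie on one geodesic starting at $y$, and the farthest of them is the projection of $y$ onto $\bigcap Y_i$. Hence
$$N_r\Big(\bigcap Y_i\Big)=\bigcap N_r(Y_i).\tag{2.2}$$
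We will use the following consequences.

**(T1)** If $R$ is any subset with $\operatorname{Fix}R\ne\varnothing$, then $\operatorname{Fix}(p^rR)=N_r(\operatorname{Fix}R)$. This follows from (2.2) and Proposition 2.1 applied to each $\mathcal O[b]$ with $b\in R$. If $R\cup\{1\}$ also spans $\operatorname{End}W$, then $\operatorname{Fix}R$ is finite, and so it is a tube.

**(T2)** If a vertex $[M]$ of $\operatorname{Fix}R$ has three neighbors in $\operatorname{Fix}R$, then $R$ preserves three lines of $M/pM$, and so acts on it by scalars.

**(T3)** Let $F=N_r(S)$, where $S$ has length $s$. In a suitable basis,
$$F=\operatorname{Fix}\mathcal E_F,\qquad \mathcal E_F=\mathcal O+p^r\begin{pmatrix}\mathcal O&\mathcal O\\p^s\mathcal O&\mathcal O\end{pmatrix}.$$
Therefore a non-empty intersection of tubes is a tube.

**(T4)** Extension of scalars identifies $\mathcal T_p$ with the subtree of $\mathcal T_{p^2}$ fixed by the Frobenius $\sigma$. Indeed, a lattice homothetic to its conjugate equals its conjugate, and so descends. A non-empty intersection of $\mathcal T_p$ with a tube $F$ of $\mathcal T_{p^2}$ is a tube of $\mathcal T_p$. It is the fixed set of the coordinates of the elements of $\mathcal E_F$ in a $\mathbb Z_p$-basis of $\mathbb Z_{p^2}$.

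**Lemma 2.2.** *Let $F$ be a tube in $\mathcal T_p$.*

1. *$\operatorname{Fix}\mathcal E_F^\times=F$, unless $p=2$ and $F$ is a long path.*
2. *For odd $p$, $\operatorname{Fix}(\mathcal E_F\cap\mathrm{SL}_2)=F$, unless $p=3$ and $F$ is a long path.*

*Proof.* Both groups contain $1+p^re_{12}$ and $1+p^{r+s}e_{21}$, where the $e_{ij}$ are the matrix units. If $r=0$ and $s\le1$, these two elements already have fixed set $F$.

For odd $p$, the order $\mathcal E_F$ is spanned by these elements, $1$, and $p^r\operatorname{diag}(1,-1)$. Unless $(p,r)=(3,0)$, there is a unit $t$ with $v_p(t-t^{-1})=r$, and we may replace the last generator by $\operatorname{diag}(t,t^{-1})$. If $r=0$, the last generator is itself a unit. Finally, if $p=2$ and $r\ge1$, then $\mathcal E_F$ is spanned by the units $1+2^r\mathcal E_S$. ∎

The next lemma controls the off-diagonal blocks. It extends the criterion (2.1), which Kudla and Rapoport [12] use for a single endomorphism, to a whole lattice of maps.

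**Lemma 2.3.** *Let $B\subseteq\operatorname{End}W$ be a full $\mathcal O$-lattice with $1\in B$ and $\det B\subseteq\mathcal O$. Then $D=\operatorname{Fix}B$ is a tube. Let $M,M'$ be lattices with classes $x,y$ and $\wedge^2M'=p^m\wedge^2M$. Then*
$$BM'\subseteq M\iff\min_{w\in D}\big(d(x,w)+d(w,y)\big)\le m,$$
*and the minimum is attained at the projection $w_0$ of $y$ onto $D$.*

*Proof.* For $b\in B$, the trace $\det(1+b)-1-\det b$ is integral, so $b^2\in\mathcal O+\mathcal Ob$. Applying this to $b+b'$ gives $bb'+b'b\in\mathcal O+\mathcal Ob+\mathcal Ob'$. The ring generated by $B$ is therefore spanned by the ordered products of distinct elements of a basis. It is thus an order, and $D$ is a tube.

Let $M'_w$ be the smallest lattice of class $w$ that contains $M'$. Then $M'_w/M'$ has length $d(y,w)$, and the lattices $M'_w$ increase along geodesics starting at $y$. For $b\in B$, the lattice $M'+bM'$ is the smallest $b$-stable lattice containing $M'$. It therefore equals $M'_{w_b}$, where $w_b$ is the projection of $y$ onto $\operatorname{Fix}b$. All the $w_b$ lie on $[y,w_0]$, and the farthest is $w_0$. Hence $BM'=M'_{w_0}$.

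By (2.1), this lattice lies in $M$ if and only if $d(x,w_0)\le m-d(w_0,y)$. For $w\in D$ we have $d(w,y)=d(w,w_0)+d(w_0,y)$, so $w_0$ attains the minimum. ∎

## 3. Primary graphs and Galois images

Let $V=V_p(A)$, with the Weil pairing, and let $\rho_p$ be the representation of $G_K$ on $V$. The following is the analogue for surfaces of [3, Theorem 1].

**Proposition 3.1.** *We have $\mathcal G_p(A/K)\cong\mathcal X^{\rho_p(G_K)}$, and $\mathcal G(A/K)$ is the Cartesian product of the graphs $\mathcal G_p(A/K)$.*

*Proof.* Consider the families $(L_p)_p$ of $G_K$-stable lattices in the spaces $V_p(A)$ with $L_p=T_p(A)$ for almost all $p$. Since $\operatorname{End}_KA=\mathbb Z$, the $K$-isomorphism classes of surfaces isogenous to $A$ correspond to these families modulo $\mathbb Q^\times$. Equivalently, they correspond to families of homothety classes.

Every polarization of such a surface is a positive rational multiple of the one induced from $A$. So a principal polarization exists exactly when every $L_p$ is principal, and it is then unique. Isogenies correspond to inclusions $(qL'_p)\subseteq(L_p)$ with $q\in\mathbb Q^\times$, and the kernel is $\prod_pL_p/qL'_p$. A 1-step or 2-step $p$-isogeny therefore changes only the class at $p$, with relative position $\{1,0\}$ or $\{1,1\}$ respectively. ∎

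Let $H$ be a set of similitudes such that $\mathcal X^H$ is finite and non-empty. Its *saturation* is the group $G$ of all similitudes that fix every vertex of $\mathcal X^H$. This group is compact and open, it contains $H$, and $\mathcal X^G=\mathcal X^H$.

**Lemma 3.2.** *For such a set $H$, there is a surface $A/K$ whose $p$-adic Galois image is the saturation of $H$. In particular, $\mathcal G_p(A/K)\cong\mathcal X^H$. If $p$ is odd and $H$ contains an involution of multiplier $-1$, then $K$ can be chosen with a real embedding.*

*Proof.* The family of curves $y^2=x^6+t_5x^5+\dots+t_0$ has geometric monodromy $\mathrm{Sp}_4(\mathbb Z)$ [1]. Its arithmetic $p$-adic monodromy over $\mathbb Q$ is therefore $\mathrm{GSp}_4(\mathbb Z_p)$. By Hilbert irreducibility for $p$-adic Lie extensions [14, §10.6], some rational specialization has a Jacobian $A$ with the same image. Open subgroups of $\mathrm{GSp}_4(\mathbb Z_p)$ commute only with scalars, so $\operatorname{End}_{\overline{\mathbb Q}}A=\mathbb Z$.

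Identify $T_p(A)$ with an $H$-stable principal lattice, and let $K$ be the fixed field of $\rho_p^{-1}(G)$. For odd $p$, an involution of multiplier $-1$ splits $\mathbb Z_p^4$ into two Lagrangian summands, so all such involutions are conjugate. We may thus choose the identification so that a complex conjugation lies in $\rho_p^{-1}(G)$. ∎

In the classification arguments, $G$ will denote the saturation of $\rho_p(G_K)$, and $\Lambda=\mathbb Z_p[G]$. This is a $*$-stable order of full rank in $\operatorname{End}V$, and $\mathcal G_p(A/K)\cong\mathcal X^\Lambda$.

**Lemma 3.3.** *If $p$ is not unipotent, then $G$ contains a non-scalar element $s$ of finite order prime to $p$, and $\Lambda$ contains one of the following:*

* **(I)** *an idempotent $\epsilon$ with $\epsilon^*=1-\epsilon$;*
* **(II)** *an idempotent $\epsilon$ of rank two with $\epsilon^*=\epsilon$;*
* **(III)** *a subring $\mathbb Z_{p^2}$ on which $*$ is trivial;*
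* **(IV)** *a subring $\mathbb Z_{p^2}$ on which $*$ is $\sigma$.*

*Proof.* Choose $g\in G$ whose image in $\mathrm{PGSp}_4(\mathbb F_p)$ is non-trivial of order prime to $p$, and let $s$ be the prime-to-$p$ part of $g$. The ring $R=\mathbb Z_p[s]$ is a product of unramified extensions of $\mathbb Z_p$, and it is $*$-stable because $s^*=\mu(s)s^{-1}$. Its fixed ring $R^+$ is also such a product.

If $R^+=\mathbb Z_p$, then $R$ has rank two, and we are in case (I) or (IV). Otherwise, each factor $\mathcal O_i$ of $R^+$ cuts out an orthogonal summand of $V$, on which the form is the trace of an alternating $\mathcal O_i$-bilinear form. The dimension of this summand is a positive multiple of $2\operatorname{rank}\mathcal O_i$. Hence $R^+$ has rank two, and we are in case (II) or (III). ∎

## 4. Primary graphs at odd primes

### 4.1. The families $\mathcal C$, $\mathcal W$ and $\mathcal D$

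We specify each graph by its vertices and their relative positions. Edges are then assigned as in Section 2.1, and the vertex set is required to be non-empty.

**Definition 4.1.** Let $F,F_1,F_2,D$ be tubes and $S,S'$ paths in $\mathcal T_p$, and let $h,m,R\ge0$ be integers.

1. The *cone graph* $\mathcal C(F,S,S',h)$ consists of the pairs $(x,n)\in F\times\mathbb Z$ with $d(x,S)\le n\le h-d(x,S')$. The relative position of $(x,n)$ and $(x',n')$ is $\{d(x,x'),|n-n'|\}$.
2. The *walk graph* $\mathcal W(F_1,F_2,D,m)$ consists of the pairs $(x,y)\in F_1\times F_2$ such that some walk of length $m$ from $x$ to $y$ visits $D$. Walks may backtrack. The relative position of $(x,y)$ and $(x',y')$ is $\{\frac{a+b}2,\frac{|a-b|}2\}$, where $a=d(x,x')$ and $b=d(y,y')$.
3. The *double tube* $\mathcal D(F,R)$ consists of the vertices of $\mathcal T_{p^2}$ within distance $R$ of $F$. The relative position of $x$ and $x'$ is $\{d(x,x'),0\}$.

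A walk graph is *admissible* unless $p=3$, one of $F_1,F_2$ is a long path, and the other is not a path. A tube $F$ is regarded as the graph $\mathcal D(F,0)$.

**Example 4.2.** Let $F=\{x,x'\}$ be an edge. Then $\mathcal C(F,\{x\},\{x'\},1)$ is a single edge of weight $p^2$. The graph $\mathcal C(F,F,F,1)$ is a square with sides of weight $p$ and diagonals of weight $p^2$. The edges of weight $p$ in $\mathcal W(N_1(x),N_1(x),\{x\},1)$ form the complete bipartite graph $K_{p+1,p+1}$.

### 4.2. Classification at non-unipotent primes

We treat the four cases of Lemma 3.3 in turn. All the isomorphisms below preserve relative positions. They therefore also determine the group structure of the kernel of the minimal isogeny between any two vertices.

**Proposition 4.3.** *Let $p$ be odd. In case (I), $\mathcal X^\Lambda$ is a cone graph or a tube. Conversely, each cone graph and each tube is $\mathcal X^H$ for a set $H$ of similitudes containing an involution of multiplier $-1$.*

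*Proof.* The images of $\epsilon$ and $1-\epsilon$ are Lagrangian. We may thus write $V=W\oplus W$, with
$$\langle(u,v),(u',v')\rangle=[u,v']+[v,u'],\qquad\begin{pmatrix}a&b\\c&d\end{pmatrix}^*=\begin{pmatrix}\bar d&\bar b\\\bar c&\bar a\end{pmatrix}.\tag{4.1}$$
The $\epsilon$-stable principal lattices are the lattices $M\oplus p^nM$. Their classes are the pairs $(x,n)\in\mathcal T_p\times\mathbb Z$, and their relative positions are as in Definition 4.1(1).

Since $\Lambda$ contains $\epsilon$ and is $*$-stable,
$$\Lambda=\begin{pmatrix}P&B\\C&P\end{pmatrix},$$
where $P$ is an order and $B,C$ are full lattices stable under $b\mapsto\bar b$. As $p$ is odd, $B$ and $C$ contain the scalar and traceless parts of their elements. The vertex $(x,n)$ is $\Lambda$-stable exactly when $x$ is fixed by $P$, $p^nB$ and $p^{-n}C$. Let $Y\supseteq\mathcal X^\Lambda$ be the set defined by the same conditions with $B,C$ replaced by their traceless sublattices $B^0,C^0$.

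**Step 1.** *The set $Y$ is a cone graph.* Since $B^0$ contains an invertible matrix, there is a least $n_0$ for which $S=\operatorname{Fix}(p^{n_0}B^0)$ is non-empty. By (T1), $S$ is a tube. If it were not a path, then by (T2) the lattice $p^{n_0}B^0$ would act on some $M/pM$ by traceless scalars, and hence by zero. This contradicts the minimality of $n_0$. So $S$ is a path, and (T1) shows that $p^nB^0$ fixes $x$ exactly when $n\ge n_0+d(x,S)$.

Likewise, there are a path $S'$ and an integer $n_1$ such that $p^{-n}C^0$ fixes $x$ exactly when $n\le n_1-d(x,S')$. Thus $Y\cong\mathcal C(\operatorname{Fix}P,S,S',n_1-n_0)$.

**Step 2.** *If $\mathcal X^\Lambda\ne Y$, then $\mathcal X^\Lambda$ is a tube.* Suppose that $g=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in G$ moves a vertex $([M],n)\in Y$. After rescaling the second copy of $W$, we may assume that $n=0$. Put $\mathcal M=\operatorname{End}M$, and let $\beta,\gamma$ be the scalar parts of $b,c$. Then $a$, $d$, $b-\beta$ and $c-\gamma$ lie in $\mathcal M$. So one of $\beta,\gamma$ is not integral, and by symmetry we may assume that it is $\beta$. In particular, $b\in\beta(1+p\mathcal M)$.

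The identity $gg^*=\mu$ gives
$$a\bar b+b\bar a=0,\qquad a\bar d+b\bar c=\mu .$$
By the first equation, $a\bar b\in B^0\subseteq\mathcal M$. Hence $\beta a\in\mathcal M$, and so $a\in p\mathcal M$. The second equation now yields $\bar c\in\mu\beta^{-1}(1+p\mathcal M)$. Taking traces, we find that $\beta\gamma$ is a unit.

Since $\beta\in B$ and $\gamma\in C$, every $\Lambda$-stable vertex $(x',n')$ satisfies $p^{n'}\beta,\,p^{-n'}\gamma\in\mathbb Z_p$. This forces $n'=-v_p(\beta)$. Therefore $\mathcal X^\Lambda\cong\operatorname{Fix}(P\cup p^{n'}B\cup p^{-n'}C)$ is a tube.

**Step 3.** *The converse.* Let $H_0$ consist of $\operatorname{diag}(1,-1)$ and the matrices $\operatorname{diag}(a,a)$ with $a\in\mathcal E_F^\times$. By Lemma 2.2, $\mathcal X^{H_0}=F\times\mathbb Z$. Adjoining the map that swaps the two copies of $W$ leaves the tube $F\times\{0\}$. Alternatively, adjoin the symplectic matrices
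$$\begin{pmatrix}1&b\\0&1\end{pmatrix},\qquad\begin{pmatrix}1&0\\p^hc&1\end{pmatrix},$$
with $b\in\mathcal E_S$ and $c\in\mathcal E_{S'}$ traceless. As in Step 1, these impose $d(x,S)\le n\le h-d(x,S')$. ∎

**Proposition 4.4.** *In case (II), and for any $p$, the graph $\mathcal X^\Lambda$ is an admissible walk graph. Conversely, for odd $p$, each admissible walk graph is $\mathcal X^H$ for a set $H$ of similitudes containing a non-scalar involution.*

*Proof.* The planes $V_1=\epsilon V$ and $V_2=(1-\epsilon)V$ are orthogonal, and
$$\Lambda=\begin{pmatrix}P_1&B\\B^*&P_2\end{pmatrix}.$$
For $b:V_2\to V_1$, define $\nu(b)$ by $\langle bv,bv'\rangle=\nu(b)\langle v,v'\rangle$. For $b\in B$, the scalar $\nu(b)=b^*b$ lies in $P_2$, so it is integral. Choose $b_1\in B$ with $m=v_p(\nu(b_1))$ minimal, and use $b_1$ to identify $V_2$ with $V_1=W$. Then $1\in B$, the determinant is integral on $B$, and the form becomes $[u,u']+\nu(b_1)^{-1}[v,v']$.

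A lattice $M\oplus M'$ is principal exactly when $\wedge^2M'=p^m\wedge^2M$. The classes of these lattices are the pairs $(x,y)$ with $d(x,y)\equiv m\pmod2$, and their relative positions are as in Definition 4.1(2). A principal lattice stable under $B$ is also stable under $B^*$. So the conditions for $\Lambda$-stability are
$$x\in F_1=\operatorname{Fix}P_1,\qquad y\in F_2=\operatorname{Fix}P_2,\qquad BM'\subseteq M.$$
By Lemma 2.3, $\mathcal X^\Lambda=\mathcal W(F_1,F_2,D,m)$ with $D=\operatorname{Fix}B$.

We check admissibility for $p=3$. If $m=0$, we may replace all three tubes by their intersection. Suppose that $m\ge1$, and let $a_1,a_2$ be the diagonal blocks of $g\in G$. From $g^*g=\mu(g)$ we obtain
$$\det a_1\equiv\det a_2\equiv\mu(g)\pmod3.$$
Assume that $F_1$ is a long path. At an interior vertex of $F_1$, the blocks $a_1$ are diagonal modulo $3$. They span $P_1$, so they are not all scalar modulo $3$. Hence some $g$ has $\mu(g)\equiv-1$. Its block $a_2$ is then not scalar modulo $3$ at any vertex of $F_2$, so $F_2$ is a path by (T2). The same argument applies with the indices exchanged.

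For the converse, give $W\oplus W$ the form $[u,u']+p^{-m}[v,v']$, and put
$$H_0=\{\operatorname{diag}(a_1,a_2):a_i\in\mathcal E_{F_i}^\times,\ \det a_1=\det a_2\}.$$
This group contains $\operatorname{diag}(1,-1)$, so its stable lattices are direct sums. We claim that its $i$-th projection has fixed set $F_i$. This follows from Lemma 2.2(2), unless $p=3$ and one of the tubes is a long path. In that case both tubes are paths, and the determinant maps each $\mathcal E_{F_i}^\times$ onto $\mathbb Z_3^\times$, so Lemma 2.2(1) applies.

For $b\in\mathcal E_D$, the matrix $X_b=\left(\begin{smallmatrix}0&b\\-p^m\bar b&0\end{smallmatrix}\right)$ satisfies $X_b^*=-X_b$ and $X_b^2=-p^m\det b$. By Lemma 2.3, the set $H=H_0\cup\{\widetilde X_b\}$ has $\mathcal X^H=\mathcal W(F_1,F_2,D,m)$. ∎

**Proposition 4.5.** *Let $p$ be odd. In case (III), $\mathcal X^\Lambda$ is a double tube. Conversely, each double tube is $\mathcal X^H$ for a set $H$ of similitudes containing an element of non-square multiplier.*

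*Proof.* Write $\mathbb Z_{p^2}=\mathbb Z_p[\iota]$ with $\iota^2\in\mathbb Z_p^\times$. Now $V$ is a plane over $\mathbb Q_{p^2}$, and $\langle\,,\rangle=\operatorname{Tr}[\,,]$ for an alternating form $[\,,]$. Every $\mathbb Z_{p^2}$-lattice is principal. Their classes form $\mathcal T_{p^2}$, with relative positions $\{d(x,x'),0\}$. In this proof, neighborhoods are taken in $\mathcal T_{p^2}$.

Conjugation by $\iota$ splits $\Lambda=\Lambda_0\oplus\Lambda_1$ into linear and $\sigma$-semilinear maps. The order $\Lambda_0$ has as fixed set a tube $F_1\subseteq\mathcal T_{p^2}$.

**Step 1.** *The condition imposed by $\Lambda_1$.* For a semilinear map $\tau$, define $\nu(\tau)$ by $[\tau u,\tau v]=\nu(\tau)\,\sigma[u,v]$. Then $\nu$ is a quadratic form over $\mathbb Q_{p^2}$, and $\tau^*\tau=\sigma\nu(\tau)$. Multiplication by $\iota$ exchanges the self-adjoint and skew elements of $\Lambda_1$, so the skew elements span $\Lambda_1$ over $\mathbb Z_{p^2}$. The minimal valuation $m$ of $\nu$ on $\Lambda_1$ is therefore attained at a skew element $\tau$. Its square is a scalar that commutes with $\tau$, so it lies in $\mathbb Q_p$, and it has valuation $m\ge 0$. Thus $\tau$ acts on $\mathcal T_{p^2}$ as an involution.

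The lattice $B=\Lambda_1\tau^{-1}$ satisfies the hypotheses of Lemma 2.3. We have $\bar B=B$ and $\tau\bar b=-(b\tau)^*\in B\tau$ for $b\in B$. So $\tau$ normalizes $B$ and preserves the tube $D=\operatorname{Fix}B$. By Lemma 2.3, a vertex $x$ is $\Lambda_1$-stable if and only if
$$d(x,w)+d(x,\tau w)\le m\quad\text{for some }w\in D.$$
Let $D^\tau$ be the fixed set of $\tau$ in the geometric realization of $D$. It consists of either a subtree or the midpoint of an inverted edge, and it contains the midpoint of every segment $[w,\tau w]$. By convexity of the distance, the left-hand side is at least $2d(x,D^\tau)$. Equality holds when $w$ is the nearest vertex of $D^\tau$, or an endpoint of the inverted edge. Hence the condition is
$$d(x,D^\tau)\le m/2.\tag{4.2}$$

If $m$ is odd, then $\tau$ inverts an edge, and (4.2) defines a tube of $\mathcal T_{p^2}$. In this case $\mathcal X^\Lambda$ is a tube of $\mathcal T_{p^2}$ by (T3), and so it is isomorphic to some $\mathcal D(S,R)$ with $S$ a path.

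Suppose that $m=2R$. Then $\tau^2$ is a norm from $\mathbb Q_{p^2}$, so a scalar multiple of $\tau$ is a semilinear involution. We use it to define a $\mathbb Q_p$-structure on $V$. By (T4), $F=D^\tau$ is a tube of $\mathcal T_p$, and $\mathcal X^\Lambda=N_R(F)\cap F_1$.

**Step 2.** *The intersection is a double tube.* Write $F_1=N_r(S)$. We show by induction on $\min(R,r)$ that a non-empty set $N_R(F)\cap N_r(S)$ is a neighborhood of either a tube of $\mathcal T_p$ or a path of $\mathcal T_{p^2}$. Any such set is isomorphic to a double tube.

The case $R=0$ follows from (T3) and (T4), and the case $r=0$ is clear. Otherwise, consider $N_{R-1}(F)$ and $N_{r-1}(S)$. If they meet, we apply (2.2) and the induction hypothesis. If they do not, their distance is $1$ or $2$, and our intersection is an edge or a vertex.

**Step 3.** *The converse.* Let $V=\mathbb Q_{p^2}\otimes W$ with the form $\operatorname{Tr}[\,,]$, and put $\tau=p^R\sigma$. The maps $X=\iota\tau$ and $X=b\tau$, for traceless $b\in\mathcal E_F$, are skew and have square in $\mathbb Z_p$. Let $H$ consist of the corresponding $\widetilde X$ together with $\iota$, whose multiplier $\iota^2$ is not a square.

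The $H$-stable lattices are the $\mathbb Z_{p^2}$-lattices stable under $B\tau$, where $B=\mathbb Z_{p^2}\otimes\mathcal E_F$. Here $\tau^2$ is scalar and $\tau$ normalizes $B$, so the derivation of (4.2) applies. It gives $\mathcal X^H=N_R(F)$. ∎

**Proposition 4.6.** *In case (IV), and for any $p$, the graph $\mathcal X^\Lambda$ is a tube in $\mathcal T_p$.*

*Proof.* The form on $V$ is the trace of a skew-Hermitian form over $\mathbb Q_{p^2}$. After rescaling, the latter is unimodular on a $\Lambda$-stable principal lattice. Since $\mathbb Z_{p^2}$ has a unit of trace zero, skew-Hermitian forms are unit multiples of Hermitian forms. Unimodular Hermitian lattices of equal rank over an unramified extension are isometric [9, §7]. We may therefore take
$$V=\mathbb Q_{p^2}\otimes W,\qquad\langle u,v\rangle=\operatorname{Tr}[u,\sigma v].\tag{4.3}$$

The dual of a $\mathbb Z_{p^2}$-lattice $L$ is homothetic to $\sigma L$. By (T4), the principal $\mathbb Z_{p^2}$-lattices are the lattices $\mathbb Z_{p^2}\otimes M\cong M\oplus M$. Such a lattice is $\Lambda$-stable exactly when $M$ is stable under the four blocks of every element of $\Lambda$. By (T1), these $M$ form a tube. ∎

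*Proof of Theorem 2.* The first assertion follows from Proposition 3.1, Lemma 3.3 and Propositions 4.3–4.6. For the converse, apply Lemma 3.2 to the sets $H$ constructed above. Each contains an element of even order in $\mathrm{PGSp}_4(\mathbb F_p)$, so $p$ is not unipotent. ∎

## 5. Primary graphs at $2$

*Proof of Theorem 3.* Since $\mathrm{Sp}_4(\mathbb F_2)\cong S_6$, we may take the element $s$ of Lemma 3.3 to have order $3$ or $5$. Its multiplier is $1$. If it has order $5$, it acts irreducibly on $A[2]$, and the graph is a single vertex. We are left with two cases.

**Case 1.** Suppose that $s^2+s+1=0$. This is case (IV), so $\mathcal X^\Lambda$ is a tube. Suppose that a vertex $[L]$ has two neighbors in it. In the model (4.3), we can then write $L/2L=\mathbb F_4e_1\oplus\mathbb F_4e_2$, where each $g\in G$ acts as $g_1\oplus g_2$.

The pairing between the two summands is $(\lambda,\lambda')\mapsto\operatorname{Tr}(\lambda\,\sigma\lambda')$. This is a non-degenerate alternating form on the $\mathbb F_2$-plane $\mathbb F_4$, so every linear automorphism of that plane preserves it. As $g$ is symplectic modulo $2$, it follows that $g_2=g_1$. Hence $\mathbb F_4(e_1+e_2)$ is stable, and the third neighbor also lies in the tube. So the tube is not a long path.

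**Case 2.** Suppose that $s$ has order $3$ and fixes a plane. Then $\epsilon=(1+s+s^2)/3$ puts us in case (II). The element $s$ acts irreducibly modulo $2$ on $V_2$, so $F_2$ is a single vertex $y$. By Proposition 4.4 and Lemma 2.3, the graph is one bipartition class of the tube
$$F=F_1\cap N_{m-d(w_0,y)}(w_0),$$
where $w_0$ is the projection of $y$ onto $D$. Its edges have weight $4$ and join the vertices at distance $2$.

A single vertex is already on the list. Otherwise, the graph contains two vertices at distance $2$, represented by $L_1=M_1\oplus M'$ and $L_2=M_2\oplus M'$. The group $G$ fixes two of the three lines of $(L_1+L_2)/(L_1\cap L_2)\cong\mathbb F_2^2$, and hence also the third. So all three neighbors of the midpoint lie in $F$, and $F$ is not a path.

For the converse we use Lemmas 2.2(1) and 3.2. To obtain a graph in (1), work in the model (4.3) and let $H$ consist of $\mathcal E_F^\times$ and a primitive cube root of unity. To obtain a graph in (2), choose a vertex $y$ in the given bipartition class of $F$. On the orthogonal sum $W\oplus W$, take
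$$H=\{\operatorname{diag}(a_1,a_2):a_1\in\mathcal E_F^\times,\ a_2\in\mathcal E_{\{y\}}^\times,\ \det a_1=\det a_2\}.$$
This group contains an element $\operatorname{diag}(1,a_2)$ of order $3$, so its stable lattices are direct sums. Its fixed vertices are the pairs $(x,y)$ with $x\in F$ and $d(x,y)$ even. In both constructions $H$ contains an element of order $3$, so $2$ is not unipotent. ∎

## 6. Fields with a real embedding

If $K$ has a real embedding, then $\rho_p(G_K)$ contains the image $c$ of a complex conjugation. This is an involution of multiplier $-1$, so $c^*=-c$. Complex conjugation is used in a similar way for elliptic curves in [3, §5].

*Proof of Theorem 1.* The idempotent $(1+c)/2$ puts us in case (I). Both assertions now follow from Proposition 4.3 and Lemma 3.2. ∎

For the size of the isogeny class we need a counting lemma, which holds for all $p$.

**Lemma 6.1.** *A subset $Y\subseteq\mathcal T_p\times\mathbb Z$ of diameter at most $k$ for the metric $d(x,x')+|n-n'|$ has at most $M_p(k)$ elements. The set $\{(x,n):d(x,x_0)\le\min(n,k-n)\}$ has diameter $k$ and attains this bound.*

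*Proof.* Let $2r_n$ be the diameter of a non-empty slice $Y_n\subseteq\mathcal T_p$. The slice lies within distance $r_n$ of the midpoint $z_n$ of a diameter. Hence $\#Y_n\le b(r_n)$, where $b$ is the increasing function given by $b(i)=s_i+s_{i+1}$ and $b(i-\frac12)=2s_i$.

Any vertex $y$ is at distance at least $d(y,z_n)+r_n$ from some point of $Y_n$. Moreover, some $y\in Y_{n'}$ satisfies $d(y,z_n)\ge r_{n'}$. Therefore
$$r_n+r_{n'}+|n-n'|\le k.$$
Put $\alpha=\max_n(r_n+n)$ and $t=\alpha-n$. Then $r_n\le\min(t,k-t)$, and so
$$\#Y\le\sum_{t\in\alpha+\mathbb Z,\ 0\le t\le k}b\big(\min(t,k-t)\big).$$
This sum equals $M_p(k)$, except when $k$ is even and $\alpha\notin\mathbb Z$, in which case it equals $M_p(k)-p^{k/2}$. For $\alpha\in\mathbb Z$, the sum counts the set in the statement. ∎

*Proof of Theorem 5.* Use the eigenspaces of $c$ to write $V=W\oplus W$ as in (4.1). For a $c$-stable principal lattice $L$, let $M$ be its intersection with the first summand and $M'$ its projection to the second. The projection of $L^\vee$ is the dual of $M$. So $\operatorname{gr}L=M\oplus M'$ is principal, and $e(\operatorname{gr}L)=e(L)$.

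The map $\operatorname{gr}$ also preserves inclusions, so it does not increase the sum $u+v$ of a relative position. It therefore sends $\mathcal G_p(A/K)$ onto a subset of $\mathcal T_p\times\mathbb Z$ of diameter at most $k_p$. For odd $p$ we have $\operatorname{gr}L=L$, and Lemma 6.1 gives the bound. The extremal set in that lemma is a cone graph, so the bound is attained by Theorem 1.

Now let $p=2$. Given $\operatorname{gr}L$, the lattice $L$ is the graph of a homomorphism $f:M'\to W/M$. We have $2f=0$ because $(1+c)L\subseteq L$, which leaves $16$ possibilities. For a basis $v_1,v_2$ of $M'$, we must also have
$$[fv_1,v_2]+[v_1,fv_2]\in2^{e(L)}\mathbb Z_2.$$
This is a non-trivial $\mathbb F_2$-linear condition on $f$, so the fibers of $\operatorname{gr}$ have at most $8$ elements.

Finally, $M_p(0)=1$ and $M_p(k)\le Cp^{k/2}$ for an absolute constant $C$. The last assertion follows from Proposition 3.1. ∎

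## 7. Unipotent primes

We conclude with Theorem 6. The appearance of a curve of positive genus is comparable to the example of Bernstein and Kazhdan [10, Appendix], who found an elliptic curve in an affine Springer fiber for $\mathrm{Sp}_6$.

*Proof of Theorem 6.* Let $L_0\subseteq V$ be a self-dual lattice. Embed $E$ in $\mathbb P(L_0/pL_0)$ as the intersection of two quadrics, and lift their equations to quadratic forms $q_1,q_2$ on $L_0$. Let $\mathcal Q$ consist of $pq_1$, $pq_2$, and all forms $p^2q'$ with $q'$ integral on $L_0$.

Each $q\in\mathcal Q$ can be written as $q(v)=\langle Xv,v\rangle$ for a skew element $X\in p\operatorname{End}L_0$. The Cayley transform $g_q=(1+X)(1-X)^{-1}$ is symplectic, and $\mathbb Z_p[g_q]=\mathbb Z_p[X]$. Put $H=\{g_q:q\in\mathcal Q\}$. Since $p$ is odd, a principal lattice $L$ is $H$-stable if and only if
$$q(L)\subseteq p^{e(L)}\mathbb Z_p\quad\text{for all }q\in\mathcal Q.$$

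Normalize $L$ so that $L\subseteq L_0$ and its image $U$ in $L_0/pL_0$ is non-zero. Some integral form takes a unit value on $L$, so stability forces $e(L)\le2$. The lattices with $e(L)\le1$ are $L_0$ and the preimages of the $(p+1)(p^2+1)$ Lagrangian planes, and all of them are stable.

If $e(L)=2$, then $L$ is stable exactly when $q_1$ and $q_2$ vanish on $U$. As $E$ contains no line, this means that $U$ is a point of $E(\mathbb F_p)$. Fix such a point, and let $P$ be the preimage of $U$ in $L_0$. Then $p^2P^\vee\subset L\subset P$, and $P/p^2P^\vee$ is a symplectic plane over $\mathbb F_p$. Each of the $p+1$ strictly intermediate lattices is principal with $e=2$. One of them is $pL_0$, and the other $p$ have image $U$. Consequently,
$$\#\mathcal X^H=1+(p+1)(p^2+1)+p\cdot\#E(\mathbb F_p).$$

For two stable lattices normalized as above, we have $p^{e(L)}L'\subseteq p^{e(L)}L_0\subseteq L$. So their relative position satisfies $u+v\le e(L)+e(L')\le4$. Lemma 3.2 now provides $A/K$. The last assertion follows because every integer in the Hasse interval is the order of an elliptic curve over $\mathbb F_p$ [7]. ∎
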